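\documentclass{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newenvironment{demo}[1]{\par\smallskip\noindent{\bf #1.}}{\par\smallskip}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\de{\delta}
\def\ep{\varepsilon}\def\et{\eta}\def\ka{\kappa}\def\la{\lambda}
\def\rh{\rho}\def\si{\sigma}\def\ta{\tau}\def\ph{\varphi}
\def\ps{\psi}\def\om{\omega}\def\De{\Delta}
\def\p{\partial}\def\x{\times}
\def\R{\mathbb R}\def\D{\mathcal D}\def\B{\mathcal B}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\grad}{grad}

\begin{document}

\title[Uniqueness of shortest paths]
{A Dichotomy for the Uniqueness and Stability of Shortest Paths
in Spaces of Submanifolds}
\author{Claude}
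\date{Autonomous unpublished manuscript}

\begin{abstract}
A right invariant Sobolev metric of order $s>\frac12\dim N+1$ on the
diffeomorphism group of $N$ induces a metric on the space $B(M,N)$ of
submanifolds of type $M$. Its completion consists of submanifolds of class
$H^\si$, where $\si$ is $s$ minus half the codimension. We determine from
which shapes $F$ shortest paths are unique and stable. If $F$ is of class
$H^{\si+2}$, then the shortest path is unique, and locally Lipschitz in the
target, for an open dense set of targets containing a ball around $F$. For
every other $F$, the smooth targets reached by several shortest paths are
dense in the whole space. On $H^{\si+1}$-bounded families of graphs, the
injectivity radius is comparable to the reciprocal of one plus the
$H^{\si+2}$-norm. Pairs of smooth shapes joined by several shortest paths are
dense for the geodesic distance.
\end{abstract}

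\maketitle

\section{Introduction}

Arnold \cite{Arnold66} computed the curvature of the group of volume
preserving diffeomorphisms in order to learn how reliably the motion of a
fluid can be predicted. Micheli, Michor and Mumford \cite{MMM2} computed the
curvature of the {\it Chow manifold} $B(M,N)$ of submanifolds of $N$ of type
$M$, for the metrics induced by right invariant Sobolev metrics on the
diffeomorphism group of $N$. Behind their formula lies the question on which
the use of these metrics in medical imaging rests. Given a template $F$ and a
target $F'$, is the deformation of least energy unique, and is it stable? We
answer this for the metrics of order $s>\frac12\dim N+1$, with $N$ Euclidean
or closed.

On the group itself much is known. The $H^s$-diffeomorphisms form a complete
Riemannian Hilbert manifold in which shortest paths exist, by Bruveris and
Vialard \cite{BV17}. Short geodesics are unique by the inverse function
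theorem, and uniqueness for generic endpoints goes back to Ekeland
\cite{Ek78}; see also \cite{MP10}. The regularity of the two-point problem is
studied in \cite{Bru17a,Hes21}. Spaces of landmarks, where $\dim M=0$, are
finite dimensional Riemannian manifolds \cite{MMM1}. The distance on $B(M,N)$
is studied in \cite{Bru17b}. But for $\dim M\ge1$ the natural chart changes of
the completed space are not differentiable \cite[2.4]{MMM2}, so there is no
inverse function theorem on it. We know of no earlier result which either
proves or excludes uniqueness on an open set of this space.

It turns out that the answer depends only on the regularity of the template.
The completion of $B(M,N)$ consists of submanifolds of class $H^\si$, with
$\si=s-\frac12(\dim N-\dim M)$. Let $A(F)$ be the set of targets joined to $F$
by more than one shortest path. Then
$$\boxed{\begin{aligned}
F\in H^{\si+2}\quad&\implies\quad A(F)\text{ is nowhere dense and avoids a
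ball around }F,\\
F\notin H^{\si+2}\quad&\implies\quad A(F)\text{ is dense.}
\end{aligned}}$$
In the first case the shortest path is locally Lipschitz in the target on an
open dense set. In the second case, which is the generic one, it cannot be
chosen continuously on any open set. For example, take plane curves and $s=3$.
A curve whose curvature has one corner, like a cubic spline, has class
$H^{5/2}$ but not $H^{9/2}$. This one defect makes $A(F)$ dense everywhere.

Here is the reason for the two derivatives. Sliding the graph of a function
$h$ along itself traces out the curve $\ta\mapsto(\ta,h(\cdot+\ta))$ in
$\R\x H^\si$. Matching a shape to this graph resembles finding the nearest
point on this curve, and its acceleration is $h''$. So what matters is the
second fundamental form of the fibres of the submersion from the group to
$B(M,N)$. This tensor does not occur in O'Neill's curvature formula.

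The relation between unique nearest points and curvature is Federer's theory
of reach \cite{Fed59}, extended to Hilbert spaces in \cite{PRT00}. The use of
infimal convolution forwards and backwards comes from Lasry and Lions
\cite{LL86}. Dense non-uniqueness of nearest points was found for generic
compact subsets of $\R^n$ by Zamfirescu \cite{Zam90}. Gaining a derivative
from equivariance is an idea of Ebin and Marsden \cite{EM70}, developed in
\cite{Bru17a}. The main work here is to start from uniqueness on an arbitrary
open set, possibly far from $F$, and to recover two derivatives of $F$ at
every point.

In section 2 we describe the completed space and state the main theorem. In
section 3 we translate the problem into one about the distance to a subgroup.
In section 4 we estimate the curvature of this subgroup and prove the positive
half of the theorem. Section 5 contains the converse. In section 6 we return
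to smooth shapes and find the size of the injectivity radius. The published
results which we use are collected in an Appendix as (A1)--(A5).

\section{The completed Chow manifold}

\subsection{The group}
Let $N$ be $\R^n$ or a closed connected manifold of dimension $n$, and let
$s>n/2+1$ be real. Let $\D$ be the identity component of the group of
$H^s$-diffeomorphisms of $N$; on $\R^n$ this means $\ph-\Id\in H^s$. We give
$H=H^s(TN)$ an inner product $\langle\ ,\ \rangle$ whose norm $|\ |$ is
equivalent to the Sobolev norm, and assume that its right invariant extension
is a smooth metric on $\D$. This holds for the standard metrics given by
$L=(1-A\De)^s$, $A>0$; see \cite{EM70,BEK15,BBCEK20}. We write $\de$ for the
distance and $\Exp$ for the exponential map of $\D$, at $\Id$ unless indicated
otherwise. Smooth diffeomorphisms and vector fields are understood to have
compact support.

\subsection{Shapes and graphs}\label{graphs}
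Fix a smooth closed submanifold $F_*\subset N$ diffeomorphic to $M$, with
$1\le m=\dim M<n$. We put
$$\boxed{
\B=\{\ph F_*:\ph\in\D\},\qquad
d(F,F')=\inf\{\de(\Id,\ph):\ph F=F'\}
}$$
and call the elements of $\B$ {\it shapes}. Since $H$ embeds in $C^0$,
convergence for $d$ implies Hausdorff convergence, and $d$ is a metric. By
right invariance, $\ph\mapsto\ph F$ maps open balls of $\D$ onto open balls of
$\B$ of the same radius. Hence $\B$ is complete and the smooth shapes are
dense. Let
$$\si=s-\tfrac12(n-m)>\tfrac m2+1 .$$
For $r\ge\si$, a shape is {\it of class $H^r$} if it is the image of an
$H^r$-embedding of $M$. Every shape is of class $H^\si$ by (A2).

Let $Z$ be a smooth shape. Choose an auxiliary metric on $N$ in which $Z$ is
totally geodesic, Euclidean outside a compact set if $N=\R^n$. Denote its
exponential map by $\exp$. Choose also an extension operator $\mathcal E$ as in
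(A2). For a normal field $h$ along $Z$ put
$$Z_h=\{\exp_xh(x):x\in Z\},\qquad \ps_h=\exp\circ\,\mathcal Eh .$$
There is $\ep_Z>0$ such that $\ps_h\in\D$ and $\ps_hZ=Z_h$ for
$\|h\|_\si<\ep_Z$. Here $\|\ \|_r$ denotes an $H^r$-norm. If $h\in H^{\si+k}$,
then $\ps_h$ is of class $H^{s+k}$.

Conversely, let $j$ be an $H^r$-embedding of $Z$ into the tubular neighborhood
whose projection $a$ to $Z$ is a diffeomorphism. Its image is $Z_h$, where $h$
is the normal component of $j\circ a^{-1}$, and $h\in H^r$ by (A1). So $Z_h$
is of class $H^r$ if and only if $h\in H^r$. Also $\ph Z=Z_h$ for $\ph$ near
$\Id$, and $\|h\|_\si\to0$ as $\ph\to\Id$.

{\it Every shape is such a graph.} Indeed, let $F=\ph F_*$ and let $\ph'$ be
smooth and close to $\ph$. Then $\ph'^{-1}F$ is a small graph over $F_*$, and
we transport all the data to $Z=\ph'F_*$.

Between smooth shapes $F$ and $Z$, the distance $d$ is the geodesic distance of
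\cite{MMM2}, which is the infimum over smooth flows. To see this, approximate a
flow taking $F$ to $Z$ by a smooth one, using (A3). The new flow ends at $Z_h$
with $h$ smooth and small in $H^\si$. The path $t\mapsto Z_{th}$ closes the gap
at a cost $O(\|h\|_\si)$. Thus $\B$ is the metric completion of the component
of $F_*$ in $B(M,N)$.

A {\it shortest path} is a curve $F_t$, $0\le t\le1$, with
$d(F_t,F_{t'})=|t-t'|\,d(F_0,F_1)$. The flow $\ph_t$ of $u\in L^2([0,1],H)$ is
{\it minimal from $F$ to $F'$} if $\ph_1F=F'$ and $\|u\|_{L^2}=d(F,F')$.

\begin{lemma}\label{paths}
{\rm(1)} Minimal flows exist and are geodesics of $\D$. The rule $F_t=\ph_tF$
is a bijection from the minimal flows to the shortest paths from $F$ to $F'$.
A proper initial piece of a shortest path is the only shortest path between
its ends.

{\rm(2)} Let $F_k\to F$ and $F'_k\to F'$. Every sequence of minimal flows from
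$F_k$ to $F_k'$ has a subsequence converging in $C^1([0,1],\D)$ to a minimal
flow from $F$ to $F'$.
\end{lemma}

\begin{demo}{Proof}
Suppose the flow of $u_k$ takes $F_k$ to $F_k'$ and $\|u_k\|_{L^2}\to d(F,F')$.
Pass to a weak limit $u$. By (A3) its flow takes $F$ to $F'$, so
$\|u\|_{L^2}\ge d(F,F')$. Hence $u_k\to u$ strongly, and the flows converge in
$C([0,1],\D)$. This proves existence. A minimal flow is a constant speed curve
of least length between its endpoints, so it is a geodesic. Uniform
convergence of geodesics implies $C^1$-convergence, which gives (2).

A geodesic flow is determined by its velocity $u(t)$ at any one time. Given a
shortest path, concatenate minimal flows from $F_0$ to $F_{1/2}$ and from
$F_{1/2}$ to $F_1$. The result is minimal. For $t<1/2$, replace its first half
by a concatenation passing through $F_t$. The new flow is again a geodesic and
has the same velocity on $[1/2,1]$, so it is the same flow. Hence
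$\ph_tF=F_t$, and likewise for $t>1/2$. Similarly, any minimal flow from $F$ to
$\ph_tF$, $t<1$, may replace the initial piece of $\ph$, and so equals that
piece. This proves the last claim of (1) and the injectivity.
\qed\end{demo}

\begin{theorem}\label{main}{\bf (The dichotomy)}
Let $F\in\B$.
\begin{enumerate}
\item Suppose that $F$ is of class $H^{\si+2}$. Then there is an open dense set
$\mathcal O\subset\B$ such that each $F'\in\mathcal O$ is joined to $F$ by
exactly one shortest path $F_t$. The shape $F_t$ is a locally Lipschitz
function of $F'\in\mathcal O$, uniformly in $t$. The set $\mathcal O$ contains
a ball around $F$ and all interior points of shortest paths from $F$.
\item Suppose that $F$ is not of class $H^{\si+2}$. Then the smooth shapes
joined to $F$ by at least two shortest paths are dense in $\B$. On no nonempty
open set of targets can a shortest path be chosen continuously.
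\end{enumerate}
\end{theorem}

Part (1) is proved in \ref{positive}. Part (2) is proved in section 5 and
\ref{end}.

\section{The distance to a fibre}

\subsection{Segments}
Fix $F\in\B$. Let $G=\{g\in\D:gF=F\}$, and put
$$\rh(p)=\de(p,G)=d(F,pF),\qquad V=\tfrac12\rh^2,\qquad c=\tfrac12\de^2 .$$
A {\it segment to $p$} is a geodesic $\ga:[0,1]\to\D$ of length $\rh(p)$ with
$\ga(0)\in G$ and $\ga(1)=p$. We call $\ga(0)$ its {\it foot}. The formula
$\ph_t=\ga(t)\ga(0)^{-1}$ identifies the segments to $p$ with the minimal flows
from $F$ to $pF$. Right translation by $G$ preserves $V$ and permutes the
segments. By \ref{paths}, an interior point of a segment has only one segment.
Moreover, if $p$ has only one segment and $p_k\to p$, then any segments to
$p_k$ converge to it.

For $0<t<t'$ we have the Hopf--Lax formula
\begin{equation}\label{HL}\boxed{
\frac{V(x)}{t'}=\min_{z\in\D}\Big(\frac{V(z)}{t}+\frac{c(x,z)}{t'-t}\Big).
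}\end{equation}
The minimizers are the points $\ga(t/t')$, where $\ga$ is a segment to $x$.
This follows from $\rh(x)\le\rh(z)+\de(z,x)$ and
$(\al+\be)^2/t'\le\al^2/t+\be^2/(t'-t)$. The case $t=0$ is read as
$V(x)=\min_{z\in G}c(x,z)$.

\subsection{Normal coordinates}
Fix $\ep=1/100$. In normal coordinates at a point of $\D$ we write
$$c(x,y)=\tfrac12|x-y|^2+\om(x,y).$$
By (A4), $\om$ is smooth near $(0,0)$ and $D^2\om(0,0)=0$. So there is
$r_0\in(0,1)$ such that the second partial derivatives of $\om$ have norm at
most $\ep$ for $|x|,|y|<r_0$. By right invariance the same $r_0$ serves at
every point. The Gauss lemma gives $\om(x,0)=0$ and $\p_y\om(x,0)=0$. Therefore
\begin{equation}\label{omega}
|\om(x,y)|\le\ep|y|^2,\qquad |\p_x\om(x,y)|\le\ep|y| .
\end{equation}

For the normal coordinates at $\Id$, let
$$S=\{y\in H:|y|<r_0,\ \Exp y\in G\}.$$
If $|x|<r_0/2$, every foot $y$ of $x$ has $|y|\le2|x|$, so
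$V(x)=\min_{y\in S}c(x,y)$. Hence
\begin{equation}\label{Psi}
\Psi(x):=\tfrac12|x|^2-V(x)
=\max_{y\in S}\big(\langle x,y\rangle-\tfrac12|y|^2-\om(x,y)\big)\ge0 .
\end{equation}
We have $\Psi(x)=0$ exactly when $0$ is a foot of $x$. By \eqref{omega},
\begin{equation}\label{Psilow}
\Psi(x)\ge\langle x,y\rangle-|y|^2\qquad\text{for all }y\in S.
\end{equation}

\begin{lemma}\label{diff}
{\rm(1)} For each segment $\ga$ to $p$, some smooth function with gradient
$\ga'(1)$ at $p$ touches $V$ from above at $p$.

{\rm(2)} $V$ is differentiable at $p$ if and only if $p$ has only one segment
$\ga$. Then $\grad V(p)=\ga'(1)$.

{\rm(3)} Let $0<\la<1$ and $\de(p,q)<r_0$. Suppose that $p$ has only one
segment $\ga$ and is a local maximum of $V-c(\cdot,q)/\la$. Then
$q=\ga(1-\la)$.
\end{lemma}

\begin{demo}{Proof}
For (1), take $\la$ small and $z=\ga(1-\la)$. By \eqref{HL} the function
$V(z)/(1-\la)+c(\cdot,z)/\la$ works. If $V$ is differentiable at $p$, it
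follows that $\ga'(1)=\grad V(p)$, which determines $\ga$.

Conversely let $\ga$ be unique. For $p'\to p$, let $z'$ be the point at time
$1-\la$ of a segment to $p'$. Then $z'\to z$, and \eqref{HL} gives
$$V(p')-V(p)\ge\big(c(p',z')-c(p,z')\big)/\la .$$
In a chart the right side is $\p_xc(p,z)(p'-p)/\la+o(|p'-p|)$. Together with
(1) this proves (2).

In (3) the gradient vanishes at $p$. This says $\ga'(1)=-\Exp_p^{-1}(q)/\la$,
so $q=\ga(1-\la)$.
\qed\end{demo}

\section{The curvature of a fibre, and regular shapes}

Let $T\subset H$ be the closed subspace of vector fields which are tangent to
$F$ along $F$. Let $P$ and $P^\bot$ be the orthogonal projections onto $T$ and
$T^\bot$. We measure the curvature of $G$ by
$$\ka(F)=\sup_{0\ne y\in S}\frac{|P^\bot y|}{|y|^2}\in[0,\infty].$$

\begin{lemma}\label{fibre}
Let $F=Z_h$ with $\|h\|_\si<\ep_Z$ and $\|h\|_{\si+1}\le R$. Then $G$ is a
$C^1$-submanifold of $\D$ with $T_{\Id}G=T$. It is a $C^2$-submanifold if
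$h\in H^{\si+2}$. With $C$ depending on $R$ and $Z$ but not on $h$, and with
infinite values allowed,
$$\boxed{\;C^{-1}(1+\|h\|_{\si+2})\le1+\ka(F)\le C(1+\|h\|_{\si+2}).\;}$$
\end{lemma}

\begin{demo}{Proof}
Let $G_Z$ be the stabilizer of $Z$, and let $T_Z$ be the space of fields
tangent to $Z$. Since $Z$ is totally geodesic, the chart $v\mapsto\exp\circ\,v$
identifies $G_Z$ near $\Id$ with $T_Z$. So $G_Z$ is a smooth submanifold.

Put $\ps=\ps_h$. Then $G=\ps G_Z\ps^{-1}$. By (A1), conjugation by $\ps$ is a
$C^k$-diffeomorphism of $\D$ if $h\in H^{\si+k}$. Its derivative at $\Id$ is
$\Ad_\ps v=(T\ps.v)\circ\ps^{-1}$, which maps $T_Z$ onto $T$. This proves the
first claims. The operators $\Ad_\ps^{\pm1}$ are bounded on $H$ in terms of
$R$. They transform the velocities of flows under conjugation, so conjugation
by $\ps^{\pm1}$ is $C$-Lipschitz for $\de$.

{\it The upper bound.} Consider
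$$\Theta(v)=\Exp^{-1}\big(\ps\circ(\exp\circ\,v)\circ\ps^{-1}\big)$$
on a small ball whose radius depends only on $R$ and $Z$. By the chain rule,
each term of $D^2\Theta$ contains at most one second derivative of $\ps$. The
remaining factors are controlled by $\|h\|_{\si+1}$. So (A1) gives
$\|D^2\Theta\|\le C(1+\|h\|_{\si+2})$. Each sufficiently small $y\in S$ equals
$\Theta(v)$ with $v\in T_Z$ and $|v|\le C|y|$. Since $D\Theta(0)v\in T$,
Taylor's formula bounds $|P^\bot y|$ as claimed. For the other $y\in S$ use
$|P^\bot y|\le|y|$.

{\it The lower bound.} Assume $\ka=\ka(F)<\infty$. Use local coordinates on the
tubular neighborhood in which $F$ is the graph $\{(x,h(x))\}$ and
$\ps(x,0)=(x,h(x))$. Let $X$ be a smooth vector field tangent to $Z$ which, on
the patch of $Z$ considered, is the constant vector $\xi$. Let $X_\ta$ be its
flow. Then $g_\ta=\ps X_\ta\ps^{-1}\in G$, and $g_\ta=\Exp y_\ta$ with
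$|y_\ta|\le C|\ta|$.

Put $u_\ta=Py_\ta$. In coordinates we have
$g_\ta-\Id=u_\ta+O((1+\ka)\ta^2)$ in $H^s$. Compose with $\ps$ and restrict to
$Z$. On a slightly smaller patch we obtain
$$\big(\ta\xi,\;h(x+\ta\xi)-h(x)\big)=u_\ta(x,h(x))+O\big((1+\ka)\ta^2\big)
\quad\text{in }H^\si .$$
The map $(a,b)\mapsto b-Dh(x)a$ is bounded on $H^\si$, because $Dh\in H^\si$.
It annihilates $u_\ta(x,h(x))$, which is tangent to $F$. Hence
$$\big\|h(\cdot+\ta\xi)-h-\ta\,Dh.\xi\big\|_\si\le C(1+\ka)\ta^2 .$$
Divide by $\ta^2$ and take a weak limit. This gives
$\|D^2h(\xi,\xi)\|_\si\le C(1+\ka)$ on the patch. Finitely many patches and
vectors $\xi$ bound all second derivatives of $h$.
\qed\end{demo}

\subsection{Proof of Theorem \ref{main}(1)}\label{positive}
Let $F$ be of class $H^{\si+2}$. Let $W\subset\D$ be the open $G$-invariant set
of points near which $V$ is $C^2$.

First we show that $\Id\in W$. By \ref{fibre}, $S$ is a $C^2$-graph
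$\theta\mapsto y(\theta)$ over $T$ near $0$. The function $c(x,y(\theta))$ is
$C^2$, and its Hessian in $\theta$ at $(0,0)$ is the identity. By the implicit
function theorem it has a unique small critical point $\theta(x)$ for small
$x$, and $\theta(x)$ is $C^1$ in $x$. Every foot of $x$ is such a critical
point. So $V(x)=c(x,y(\theta(x)))$, and $DV(x)=\p_xc(x,y(\theta(x)))$ is $C^1$.
By invariance, $W$ contains $\{\rh<r_1\}$ for some $r_1>0$.

Next let $\ga$ be a segment of length $\ell>0$ with $\ga(t)\in W$, $0<t<1$. We
claim that $\ga(t+\la)\in W$ whenever $0<2\la\le1-t$ and $2\la\ell<r_0$. Use
normal coordinates at $\ga(t)$. By \eqref{HL}, the function
$V(z)/t+c(\ga(t+2\la),z)/(2\la)$ has a minimum at $z=0$. Thus
$D^2V(0)/t\ge-(1+\ep)/(2\la)$. It follows that the Hessian in $z$ of
$$V(z)/t+c(x,z)/\la$$
at $z=0$, $x=\ga(t+\la)$ is at least
$$\frac{1-\ep}{\la}-\frac{1+\ep}{2\la}>0 .$$
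So for $x$ near $\ga(t+\la)$ there is a unique small critical point $z(x)$,
which is $C^1$ in $x$. The point $\ga(t+\la)$ has only one segment. Therefore
the minimizers in \eqref{HL} are small for such $x$, and they equal $z(x)$.
Hence $DV(x)=(t+\la)\,\p_xc(x,z(x))/\la$ is $C^1$, which proves the claim. In
finitely many steps we get $\ga([0,1))\subset W$.

Put $\mathcal O=\{pF:p\in W\}$. This set is open. It contains a ball around $F$
and all interior points of shortest paths from $F$, so it is dense. By
\ref{diff}, the only segment to $p\in W$ is
$$\ga_p(t)=\Exp_p\big(-(1-t)\grad V(p)\big),$$
and this is $C^1$ in $(t,p)$. Two shapes $F',F''$ near $pF$ have lifts $p',p''$
near $p$ with $\de(p',p'')=d(F',F'')$. Then
$$d(\ga_{p'}(t)F,\ga_{p''}(t)F)\le\de(\ga_{p'}(t),\ga_{p''}(t))
\le C\,d(F',F''). \qed$$

\section{Uniqueness forces two derivatives}

\begin{theorem}\label{converse}
Let $F\in\B$. Suppose that every shape in some nonempty open subset of $\B$ is
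joined to $F$ by only one shortest path. Then $F$ is of class $H^{\si+2}$.
\end{theorem}

The proof occupies this section. Let $U\subset\D$ be the interior of the set of
points with only one segment. By assumption there is a point $p\in U\setminus G$.

\subsection{Moving back towards the fibre}
Let $\ga$ be the segment to $p$. Let $0<\la\le1/2$ with $\la\rh(p)<r_0/10$, and
put $q_0=\ga(1-\la)$. We claim that
{\it every $q$ near $q_0$ is the point at time $1-\la$ of the segment to some
point $x(q)$, and $x(q)\to p$ as $q\to q_0$.}

Use normal coordinates at $p$, and take a small closed ball around $0$ which is
contained in $U$. Apply \eqref{HL} with $t'=1$ and $t=1-2\la$. On this ball,
$V$ is then an infimum of functions $\text{const}+c(\cdot,z)/(2\la)$ with
$|z|<r_0$. Hence $V(x)-(1+\ep)|x|^2/(4\la)$ is concave. Since
$(1+\ep)/2<1-\ep$, the continuous function
$$\Phi_q(x)=V(x)-c(x,q)/\la$$
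is strongly concave for $q$ near $q_0$. So it has a unique maximum $x(q)$ on
the ball.

By \eqref{HL} we have $\Phi_{q_0}\le V(q_0)/(1-\la)$, with equality at $0$.
Thus $x(q_0)=0$. As $q\to q_0$ the functions $\Phi_q$ converge uniformly, and
strong concavity gives $x(q)\to0$. So $x(q)$ is an interior maximum, and
\ref{diff}(3) proves the claim.

In particular $q_0\in U$, and $\rh(q_0)=(1-\la)\rh(p)$. By repeating this step
we may assume $\rh(p)<r_0/5$. After a right translation by $G$, the foot of $p$
is $\Id$. Now apply the claim once more, with $\la=1/2$. From here on we use
normal coordinates at $\Id$. We have found an open neighborhood $O$ of $b=p/2$
in which each point $q$ is the midpoint of a segment. We denote its foot by
$\pi(q)$, so that $\pi(b)=0$. After shrinking $O$, all these segments lie in
$\{|x|<r_0/2\}$.

\subsection{The foot is Lipschitz}\label{lip}
Let $q,q'\in O$ be the midpoints of segments from $z$ to $x$ and from $z'$ to
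$x'$. Write $\De q=q-q'$, and similarly $\De x$ and $\De z$. The midpoint
satisfies $2\p_xc(x,q)=\p_xc(x,z)$, that is,
$$x-2q+z=\p_x\om(x,z)-2\p_x\om(x,q).$$
Subtracting the same equation for $q'$, we get
$$|\De x-2\De q+\De z|\le3\ep\,(|\De x|+|\De q|+|\De z|).$$
Thus $|\De x|\le3(|\De q|+|\De z|)$, and the right side above is at most
$12\ep(|\De q|+|\De z|)$.

On the other hand $z$ and $z'$ are nearest points of $G$ to $x$ and $x'$. So
$c(x,z)+c(x',z')\le c(x,z')+c(x',z)$, which gives
$\langle\De x,\De z\rangle\ge-\ep|\De x|\,|\De z|$. Combining the two
estimates yields $|\De z|\le2|\De q|+15\ep(|\De q|+|\De z|)$. Hence
$$|\pi(q)-\pi(q')|\le3|q-q'|\qquad\text{on }O.$$

\subsection{The first derivative}
Smooth shapes are dense and $q\mapsto qF$ is open. So we can choose $q\in O$
such that $F'=qF$ is smooth. Let $X$ be any smooth vector field tangent to
$F'$, with flow $X_\ta$. The curve $\ta\mapsto X_\ta q$ is smooth in $\D$, and
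it lies in $O$ for small $\ta$. Also $q^{-1}X_\ta q\in G$. By equivariance,
$$\pi(X_\ta q)=\pi(q)\,q^{-1}X_\ta q .$$
The left side is Lipschitz in $\ta$ by \ref{lip}. Put $\chi=\pi(q)q^{-1}$.
After right translation by $q^{-1}$ we see that $\ta\mapsto\chi X_\ta$ is
Lipschitz in $\D$.

Now $j=\chi|_{F'}$ is an $H^\si$-embedding with image $F$. View $N$ as a
submanifold of a Euclidean space. Restriction to $F'$ gives
$\|j\circ X_\ta-j\|_\si\le C|\ta|$, so the derivative of $j$ along $X$ lies in
$H^\si$. Since $X$ was arbitrary, $j\in H^{\si+1}$.

Thus $F$ is of class $H^{\si+1}$. In particular it is $C^2$. By \ref{graphs}
and \ref{fibre}, $S$ is a $C^1$-submanifold with tangent space $T$ at $0$.

\subsection{An open set of minimizing normals}\label{normals}
We claim that {\it $b\in T^\bot$, and the function $\Psi$ of \eqref{Psi}
vanishes on a neighborhood of $b$ in $T^\bot$.} We use two estimates.

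(i) {\it For each $\et>0$ there is $k(\et)>0$ such that $\Psi(x)\ge k(\et)$
whenever $|x|<r_0/2$ and $|Px|\ge\et$.} Indeed, $S$ contains a point
$y=\la Px/|Px|+o(\la)$ as $\la\to0$, with the error uniform in the direction.
Then \eqref{Psilow} gives $\Psi(x)\ge\la\et-o(\la)$, and we fix $\la$ small.
Since $\Psi(b)=0$, this also shows that $b\in T^\bot$.

(ii) {\it On some ball $|x-b|\le2\et_0$ we have
$\Psi(x)\le4|P\nabla\Psi(x)|$.} Here $\nabla$ is the gradient for the inner
product of $H$. Let $y=\pi(x)$. By \ref{diff}, $\Psi$ is differentiable at $x$
and $\nabla\Psi(x)=y-\p_x\om(x,y)$. For $x$ near $b$ the point $y\in S$ is
small, so $|Py|\ge|y|/2$. By \eqref{omega}, $|P\nabla\Psi(x)|\ge|y|/4$. On the
other hand $\Psi(x)\le\langle x,y\rangle\le|y|$ by \eqref{Psi}.

Now let $x\in T^\bot$ be so close to $b$ that $|x-b|\le\et_0$ and
$\Psi(x)<k(\et_0)$. Apply Ekeland's principle (A5) to $v\mapsto\Psi(x+v)$ on
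the closed ball $\{v\in T:|v|\le\et_0\}$. We get points $v_i$ with
$$\Psi(x+v_i)\le\Psi(x),\qquad \Psi(x+v)\ge\Psi(x+v_i)-|v-v_i|/i
\quad\text{for all $v$ in the ball.}$$
By (i), the $v_i$ are interior points. Hence $|P\nabla\Psi(x+v_i)|\le1/i$, and
(ii) gives $\Psi(x+v_i)\to0$. By (i) again, $v_i\to0$. Therefore $\Psi(x)=0$,
as claimed.

\subsection{The second derivative}
By \ref{normals} and \eqref{Psilow} there is $\et_1>0$ such that
\begin{equation}\label{oneside}
\langle x,y\rangle\le|y|^2\qquad
\text{for all $y\in S$ and all $x\in T^\bot$ with }|x-b|\le2\et_1 .
\end{equation}
This bound is one-sided. To make it two-sided we use momenta supported at
points.

Let $a\in F$, and let $\al\in T_a^*N$ annihilate $T_aF$. Since $F$ is $C^2$,
there is a $C^2$-function $f$ near $a$ which vanishes on $F$ and has
$df_a=\al$. For small $y\in S$ we have $f((\Exp y)(a))=0$. Taylor's formula
then gives $|\al(y(a))|\le C|y|^2$. With a larger constant this holds on all of
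$S$.

The common kernel of the functionals $y\mapsto\al(y(a))$ is $T$. So the vectors
representing them span a dense subspace of $T^\bot$. Choose $\nu$ in this
subspace with $|\nu-b|\le\et_1$. Then $|\langle\nu,y\rangle|\le C_\nu|y|^2$ on
$S$. Put $x=\nu+w$ in \eqref{oneside}, where $w\in T^\bot$ and $|w|\le\et_1$.
We get $\langle w,y\rangle\le(1+C_\nu)|y|^2$ for all such $w$. Hence
$\ka(F)\le(1+C_\nu)/\et_1<\infty$. By \ref{fibre}, $F$ is of class
$H^{\si+2}$. This proves Theorem \ref{converse}. \qed

\section{Smooth shapes}

Call a pair of shapes {\it ambiguous} if it is joined by at least two shortest
paths. So far the ambiguous targets which we have found might all be rough. The
next lemma makes them smooth, and also lets the template vary.

\begin{lemma}\label{persist}
Let $(F,F')$ be ambiguous and let $F_k\to F$. Then there are smooth shapes
$F_k'\to F'$ such that $(F_k,F_k')$ is ambiguous for all large $k$.
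\end{lemma}

\begin{demo}{Proof}
Choose a smooth shape $Z$ near $F'$. In the chart $x\mapsto\exp\circ\,x$ of
$\D$ we then have $F'=x_0Z$ for some small $x_0\in H$. Put
$$V(x)=\tfrac12d(F,xZ)^2,\qquad V_k(x)=\tfrac12d(F_k,xZ)^2 .$$
These are right translates of the functions of section 3, so \ref{diff} applies
to them. Also $V_k\to V$ uniformly near $x_0$.

The final velocity of each shortest path from $F$ to $F'$ defines a covector at
$x_0$, of Riemannian norm $d(F,F')$. Two different paths give different
covectors. Their mean $\al$ has strictly smaller norm. By \ref{diff}(1) there
is $K>0$ such that, on a closed ball around $x_0$,
\begin{equation}\label{support}
V(x)\le V(x_0)+\al(x-x_0)+K|x-x_0|^2 .
\end{equation}

Choose finite dimensional spaces $Y_1\subset Y_2\subset\cdots$ of smooth vector
fields whose union is dense in $H$. Let $x_k$ maximize
$$V_k(x)-\al(x)-2K|x-x_0|^2$$
on the intersection of the ball with $Y_k$. This intersection contains points
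tending to $x_0$, so \eqref{support} forces $x_k\to x_0$. The shapes
$F_k'=x_kZ$ are smooth and converge to $F'$.

Suppose that $(F_k,F_k')$ is not ambiguous for infinitely many $k$. For these
$k$, $V_k$ is differentiable at $x_k$. For large $k$ its derivative $\al_k$
satisfies
$$\al_k-\al=4K\langle x_k-x_0,\cdot\,\rangle\quad\text{on }Y_k .$$
By \ref{paths}(2), a subsequence of $\al_k$ converges to the covector of a
shortest path from $F$ to $F'$. This limit agrees with $\al$ on every $Y_k$, so
it equals $\al$. But its norm is $d(F,F')$, a contradiction.
\qed\end{demo}

\subsection{Proof of Theorem \ref{main}(2)}\label{end}
Let $F$ not be of class $H^{\si+2}$. By \ref{converse} the ambiguous targets
are dense. By \ref{persist} with $F_k=F$, so are the smooth ones.

Let $F_t$ be any shortest path to an ambiguous target $F'$. For $\ta<1$, the
only shortest path from $F$ to $F_\ta$ is $t\mapsto F_{\ta t}$. It converges to
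the given path as $\ta\to1$. So a choice of shortest paths which is continuous
at $F'$ would have to select each of the paths to $F'$. This is impossible.
\qed

\medskip
We define the {\it injectivity radius} $\inj(F)$ as the largest $r\in[0,1]$
such that no pair $(F,F')$ with $d(F,F')<r$ is ambiguous. By Theorem
\ref{main}, it is positive exactly when $F$ is of class $H^{\si+2}$.

\begin{corollary}
{\rm(1)} Ambiguous pairs of smooth shapes are dense in $\B\x\B$. In particular,
every ball contains two smooth shapes which have more than one Fr\'echet mean.

{\rm(2)} The function $\inj$ is upper semicontinuous on $\B$, and it vanishes
outside a meagre set.
\end{corollary}

\begin{demo}{Proof}
The shapes not of class $H^{\si+2}$ are dense, because they include the small
graphs $Z_h$ with $h\in H^\si\setminus H^{\si+2}$. So ambiguous pairs are
dense. By \ref{persist}, with $F_k$ smooth, they are limits of smooth ambiguous
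pairs. The Fr\'echet means of two shapes are their midpoints, and different
shortest paths have different midpoints by \ref{paths}. This proves (1).

By \ref{persist}, each set $\{\inj\ge r\}$ with $r>0$ is closed. By (1) it has
empty interior.
\qed\end{demo}

The number $\si+2$ is also visible without leaving the smooth category.

\begin{theorem}\label{radius}{\bf (The injectivity radius)}
For each smooth shape $Z$ and each $R>0$ there is a constant $C$ such that,
whenever $\|h\|_\si<\ep_Z$ and $\|h\|_{\si+1}\le R$,
$$\boxed{\;\frac{C^{-1}}{1+\|h\|_{\si+2}}\le\inj(Z_h)
\le\frac{C}{1+\|h\|_{\si+2}}.\;}$$
\end{theorem}

\begin{demo}{Proof}
Put $F=Z_h$. By Theorem \ref{main} we may assume $h\in H^{\si+2}$. By
\ref{fibre} it suffices to compare $\inj(F)$ with $1/(1+\ka)$, where
$\ka=\ka(F)$.

Let $x\in T^\bot$ with $|x|<\min(r_0/2,1/(4\ka))$. For $0\ne y\in S$ we have
$$\langle x,y\rangle\le\ka|x|\,|y|^2<\tfrac12|y|^2+\om(x,y).$$
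By \eqref{Psi}, $0$ is the only foot of $x$. Every point at such a distance
from $G$ has this form after a right translation by $G$, since segments leave
$G$ orthogonally. Hence $\inj(F)\ge\min(r_0/2,1/(4\ka))$.

For the other inequality put $r=\min(\inj(F),r_0)/30$. Suppose that $0<|x|\le r$
and that $0$ is the foot of $x$. We show that $0$ is also the foot of $2x$. On
the ball $|z|\le10r$, the function $V$ is an infimum of functions
$c(\cdot,y)$, $y\in S$. So $V(z)-2c(z,x)$ is strongly concave and attains a
maximum. This function is positive at $z=x$. On the boundary of the ball it is
at most $\frac12|z|^2-(0.9|z|)^2<0$. Thus the maximum $z$ is interior, and it
has only one segment since $\rh(z)<\inj(F)$. By \ref{diff}(3), $x$ is the
midpoint of this segment. Its first half is the segment $t\mapsto tx$, so
$z=2x$.

By the first part of the proof, every small element of $T^\bot$ has foot $0$.
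Repeated doubling shows that $\Psi(x)=0$ for all $x\in T^\bot$ with $|x|\le r$.
Then \eqref{Psilow} gives $\ka\le1/r$.
\qed\end{demo}

For example, perturb the unit circle by the ripple
$h=k^{-\si-1}\cos k\theta$, with $k$ large. The resulting smooth curve is at
distance $O(1/k)$ from the circle, and its injectivity radius is comparable to
$1/k$. Our arguments use the Hilbert manifold $\D$ throughout. They say nothing
about orders $s\le n/2+1$, or about Gaussian kernels.

\section{Appendix on Sobolev diffeomorphism groups}

\subsection*{(A1) Composition \rm\cite{EM70,IKT13}}
For $s>n/2+1$ the space $H^s$ is an algebra, and $\D$ is a Hilbert manifold and
a topological group. Smooth diffeomorphisms are dense in it, and right
translations are smooth. If $\ps\in\D$ is of class $H^{s+k}$, then so is
$\ps^{-1}$, and left translation by $\ps$ is $C^k$. Composition and inversion
are bounded on sets of diffeomorphisms with bounded Sobolev norms and Jacobians
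bounded below. The same statements hold for $H^r$-diffeomorphisms of a closed
$m$-manifold if $r>m/2+1$.

\subsection*{(A2) Traces \rm\cite{Tri83}}
Let $Z\subset N$ be a smooth closed submanifold of dimension $m$, and let
$r\ge s$. Restriction is bounded from $H^r(N)$ to $H^{r-(n-m)/2}(Z)$. It has a
bounded right inverse $\mathcal E$, independent of $r$, whose values are
supported in a fixed compact neighborhood of $Z$.

\subsection*{(A3) Flows \rm\cite{BV17,Younes10}}
The manifold $\D$ is metrically and geodesically complete, and any two of its
points are joined by a minimizing geodesic. The $H^1$-paths in $\D$ starting at
$\Id$ are the flows of the fields $u\in L^2([0,1],H)$. The flow depends
continuously on $u$ as an element of $C([0,1],\D)$. If $u_k\to u$ weakly, then
the flows converge locally uniformly on $N$.

\subsection*{(A4) Riemannian Hilbert manifolds \rm\cite{Lang99}}
The distance induces the manifold topology. Constant speed curves of least
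length are geodesics. Near the diagonal we have
$\de(x,y)=|\Exp_x^{-1}y|_x$. There $c=\frac12\de^2$ is smooth, and
$\grad_xc(x,y)=-\Exp_x^{-1}y$.

\subsection*{(A5) Ekeland's principle \rm\cite{Ek74}}
Let $f$ be continuous and bounded below on a complete metric space. For each
point $v_0$ and each $\et>0$ there is a point $v_1$ with $f(v_1)\le f(v_0)$
such that $f(v)\ge f(v_1)-\et\operatorname{dist}(v,v_1)$ for all $v$.

\end{document}
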